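# Local residual permutation test for two-way clustered regression with an arbitrary observation pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests and confidence intervals for one coefficient of a linear model in which each of $N$ observations belongs to a row cluster and a column cluster, with $n$ clusters in all. The errors need only be exchangeable in the two dimensions, and the set of observed cells is arbitrary. The best available finite-sample valid test for this problem keeps only fully observed blocks, which can discard almost all of the data. We show that the resulting polynomial loss in rate is avoidable. Our *local residual permutation test* (LRPT) compares a residual contrast with its permuted copy on many small sets of shortest cycles of the observation graph. Reflections of these cycles make the comparisons uncorrelated under every exchangeable error law, which gives finite-sample validity. Suppose the number of covariates is fixed and the regressor has idiosyncratic variation. Then the confidence interval has the minimax optimal length $N^{-1/2}$ for every pattern with $N\ge n^{1+\theta}$, $\theta>0$, even if the errors have no moments. With finite variance, it is optimal up to a factor $\log^2 n$ for every pattern with $N\gtrsim n\log^3 n$.

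## 1 Introduction

Trade flows, matched employer–employee records and user ratings are all indexed by two crossed sets of clusters, and many pairs of clusters are never observed. Let observation $e\in\{1,\dots,N\}$ lie in row $r(e)$ and column $c(e)$, and let $n$ be the total number of rows and columns. A *cell* is a row–column pair. It may contain any number of observations, including none. We consider the model

$$
Y_e=X_e^\top\beta+bZ_e+\mu_{r(e)}+\nu_{c(e)}+\varepsilon_e,\tag{1}
$$

with $X_e\in\mathbb R^p$. The aim is to test $H_0:b=0$ and to give a confidence interval for $b$. The effects $\mu$ and $\nu$ are unrestricted, and may be random and depend on everything else. We call the maps $r$ and $c$ the *pattern*.

An injective map $\varphi$ from a set $F$ of observations into $\{1,\dots,N\}$ is a *relabelling* if two elements of $F$ share a row exactly when their images do, and likewise for columns.

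**Assumption 1 (Two-way exchangeable errors).** Conditionally on the pattern, $X$ and $Z$, every relabelling $\varphi$ of a set $F$ satisfies $(\varepsilon_e)_{e\in F}\overset{d}{=}(\varepsilon_{\varphi(e)})_{e\in F}$.

This holds when the errors are any fixed subset of the entries of a separately exchangeable array. It also holds when
$$\varepsilon_e=f(U_{r(e)},V_{c(e)},W_{r(e)c(e)},\zeta_e)$$
for an arbitrary function $f$ of independent uniform variables (Aldous, 1981). Row and column shocks may therefore interact in any way, and no moments are needed.

Guo, Toulis and Wang (2026) gave the first general finite-sample valid test in this setting. They applied the residual permutation test (RPT) of Wen, Wang and Wang (2025) with permutations of the rows and columns. When cells are missing, such permutations send observed cells to unobserved ones, so they retain only fully observed blocks. They describe a trade-off between validity and efficiency, and leave open how best to choose the retained cells.

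The loss can be severe. If half of the cells of a square array are missing at random, then $N\asymp n^2$, but disjoint complete blocks contain only $O(n\log n)$ observations. Some patterns with $N\asymp n^{3/2}$ contain no complete $2\times2$ block at all. This raises the question we address: *can a test that is valid under Assumption 1 attain the rate $N^{-1/2}$, whatever the pattern?*

Our answer starts from the central idea of RPT. If a contrast is orthogonal to the nuisance design and to a permuted copy of it, then we can evaluate the contrast on both the errors and the permuted errors. We use this idea on many small parts of the data, each with its own permutation. These permutations do not generate a symmetry group of the sample. However, the parts can be chosen so that nearly any one can be permuted while any other is held fixed, and this suffices to bound a variance.

The results are as follows.

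- LRPT is valid for every sample size, pattern and design under Assumption 1 (Theorem 1).
- For fixed $p$, it attains the rate $N^{-1/2}$ on every pattern with $N\ge n^{1+\theta}$, and loses at most a logarithmic factor on much sparser patterns (Theorem 2 and Corollary 1).
- The rate $N^{-1/2}$ needs no error moments (Theorem 3). On balanced patterns it persists for $p$ up to order $n^{1/3}$ (Corollary 2).
- This rate is minimax optimal. On random incomplete patterns, every procedure confined to disjoint complete blocks is polynomially slower (Proposition 1 and Theorem 5).

Section 2 reviews earlier work, and Section 3 quantifies the limits of global permutations. Section 4 defines LRPT and establishes its validity. Sections 5 and 6 treat power, and Section 7 gives the lower bound. Section 8 lists what remains open. All proofs are in the Supplement.

**Notation.** We view the pattern as a bipartite multigraph whose vertices are the clusters and whose edges are the observations. We write $\Delta\le n$ for the largest number of non-empty cells in one cluster. The Euclidean norm is $\|\cdot\|$, and $\operatorname{sign}(0)=0$. The letter $C$ denotes a constant whose value may change from line to line.

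## 2 Literature review

### 2.1 Inference under two-way clustering

The standard variance estimator is due to Cameron, Gelbach and Miller (2011). Limit theory for exchangeable arrays was developed by Davezies, D'Haultfœuille and Guyonvarch (2021) and MacKinnon, Nielsen and Webb (2021). Menzel (2021) showed that the limit need not be Gaussian. Owen (2007) studied the bootstrap for sparse, unbalanced crossed data. Marrs, Fosdick and McCormick (2023) exploited the fact that an exchangeable array has only a few distinct covariances, which we also use. None of these methods has a distribution-free guarantee in finite samples.

### 2.2 Permutation tests with nuisance covariates

The array permutation tests of Mantel (1967) and Krackhardt (1988), and the residual randomization tests of Toulis (2019), are generally not exact when there are nuisance covariates. For fully exchangeable errors, finite-sample guarantees were obtained by Lei and Bickel (2021), Wen, Wang and Wang (2025) and Guan (2024). Spector, Barber and Candès (2025) treat panels under a different invariance assumption.

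The closest work is Guo, Toulis and Wang (2026). For a complete square array with additive random effects having $1+t$ moments, they prove power at $|b|$ of order $n^{-t/(1+t)}$ for $t<1$, and above $n^{-1/2}$ for $t=1$. Their treatment of missing cells adapts the biclique search of Puelz et al. (2022). Our bound for a complete square array is of order $n^{-1}$, although their theorem allows more covariates and fewer moments of $Z$. Our main gain is on incomplete arrays.

### 2.3 Cycles in two-way layouts

It is classical that alternating sums around cycles remove row and column effects. They appear in contingency tables (Diaconis and Sturmfels, 1998), tetrad estimators (Graham, 2017; Jochmans, 2017) and wage models (Kline, 2024).

We also use the Moore bound (see Alon, Hoory and Linial, 2002) and the counting argument of Kővári, Sós and Turán (1954). The fact that two symmetric estimates bracket their target at least half of the time is borrowed from hull methods (Kuchibhotla, Balakrishnan and Wasserman, 2024). To our knowledge, the new element is the use of reflections of shortest cycles to obtain exact pairwise orthogonality for nonlinear statistics.

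## 3 Limits of global permutations on incomplete arrays

A pattern with many missing cells typically has little symmetry. The next result makes this precise for random patterns.

**Proposition 1.** *Let each cell of an $n_1\times n_2$ array contain one observation independently with probability $\rho\in(0,1)$, and let $n=n_1+n_2$. With probability at least $1-4/n$, both of the following hold.*

*(a) Any family of fully observed blocks, no two of which share a cluster, contains at most $n\lceil 3\log n/\log(1/\rho)\rceil$ observations.*

*(b) Any permutation of the rows and columns moves at most $18n_1n_2\rho^2+9n\log n$ observed cells to other observed cells.*

Part (a) limits the complete-block approach. Part (b) shows that one global permutation remains wasteful even if we use every cell that is observed both before and after permuting. For a square array with $\rho=n^{-1/2}$, both counts are $O(n\log n)$, whereas $N\asymp n^{3/2}$.

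## 4 Local residual permutation test: methodology and size validity

In this section the pattern, $X$ and $Z$ are fixed.

**Cycles.** A *cycle* $\gamma$ of length $2\ell$ consists of distinct clusters $v_1,\dots,v_{2\ell}$ and distinct observations $e_1,\dots,e_{2\ell}$, where $e_t$ joins $v_{t-1}$ to $v_t$ and indices are taken modulo $2\ell$. For $\ell=1$ this is a pair of observations in the same cell. The *cycle sum* of $y\in\mathbb R^N$ is
$$
\partial_\gamma(y)=\sum_{t=1}^{2\ell}(-1)^t y_{e_t}.
$$
It vanishes on row and column effects.

The clusters $v_s$ and $v_{s+\ell}$ are called *opposite*. Let $F$ be a set of observations outside $\gamma$. We say that $\gamma$ is *free of* $F$ if the clusters of $\gamma$ that contain an observation of $F$ all belong to one opposite pair.

**Lemma 1.** *If $\gamma$ is free of $F$, then some relabelling of $\gamma\cup F$ onto itself fixes every element of $F$ and reverses the sign of $\partial_\gamma$.*

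**Blocks.** Fix an integer $q$. From now on a *block* is a collection of $2q$ edge-disjoint cycles of length $2\ell$, each free of the union of the others, and divided into two halves of $q$ cycles. We take $L$ edge-disjoint blocks, chosen without looking at $Y$.

For half $s\in\{1,2\}$ of block $j$, collect the cycle sums of $Y$, $Z$ and $X$ in $\tilde Y,\tilde Z\in\mathbb R^q$ and $\tilde X\in\mathbb R^{q\times p}$. Let $M$ be the projection onto $\operatorname{span}(\tilde X)^\perp$, and put
$$
w_{js}=\frac{M\tilde Z}{\|M\tilde Z\|^2},\qquad \hat b_{js}=w_{js}^\top\tilde Y .
$$
For a hypothesised value $b_0$, define
$$
A_j(b_0)=\frac{\hat b_{j1}+\hat b_{j2}}2-b_0,\qquad B_j=\frac{\hat b_{j1}-\hat b_{j2}}2,\qquad S(b_0)=\sum_{j=1}^L\psi\big(A_j(b_0),B_j\big).\tag{2}
$$
Here $\psi(x,y)$ is $x/(2|y|)$ clipped to $[-1,1]$, and $\psi(x,0)=\operatorname{sign}(x)$. If $M\tilde Z=0$ in either half, the block is *discarded* and contributes zero to $S$.

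**Calibration.** Let $j\ne j'$.

- The ordered pair $(j,j')$ is *separated* if some relabelling of the union of the two blocks onto itself fixes block $j'$ pointwise and reverses all cycle sums of block $j$.
- It is *strongly separated* if each cycle of block $j$ is free of the union of all other cycles in the two blocks.

Composing the maps in Lemma 1 shows that strong separation implies separation. Pairs $(j,j)$ count as neither. Let $R$ be any upper bound, determined by the design, on the number of ordered pairs that are not separated. The p-value and confidence set of LRPT are
$$
\phi(b_0)=\min\{1,\;R/S(b_0)^2\},\qquad \mathcal I_\alpha=\{b_0:\phi(b_0)>\alpha\},\tag{3}
$$
with $\phi(b_0)=1$ if $S(b_0)=0$. Since $S$ is non-increasing, $\mathcal I_\alpha$ is an interval.

**Theorem 1.** *Under model (1) and Assumption 1, $\mathbb P(\phi(b)\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$. Equivalently, $\mathcal I_\alpha$ covers $b$ with probability at least $1-\alpha$.*

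No condition is placed on the pattern, the design or the tails of the errors.

### 4.1 Some intuition of LRPT

Each block carries an RPT with a single permutation. Write $(\hat b_{j1}+\hat b_{j2})/2=a^\top Y$, and let $P$ be the permutation matrix that reflects the cycles in the second half of the block. Then $B_j=a^\top PY$.

Let $W$ consist of $X$ and the cluster indicators. By construction,
$$
a^\top W=a^\top PW=0,\qquad a^\top Z=1,\qquad a^\top PZ=0 .
$$
Thus $a$ is orthogonal to both the original and the permuted nuisance design, as in Wen, Wang and Wang (2025). It follows that $A_j(b)=a^\top\varepsilon$ and $B_j=a^\top P\varepsilon$. The permuted copy supplies a scale for the contrast that involves no unknown parameter.

The difference from RPT lies in how the comparisons are combined. We cannot flip the signs of all blocks independently. For example, suppose $\varepsilon_e=u_{r(e)}v_{c(e)}$, and form four 4-cycles from two pairs of rows and two pairs of columns. The product of their cycle sums is a perfect square, so their signs are dependent.

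Separation asks for much less, namely a symmetry for two blocks at a time. It makes the corresponding terms of $S(b)$ uncorrelated, so that $\mathbb E S(b)^2\le R$.

## 5 Analysis of statistical power

To identify $b$, the regressor must vary beyond the row and column effects. We model this variation as follows.

**Assumption 2.** The pattern and $X$ are deterministic, and $Z=h+\xi$ for a deterministic vector $h$. The entries of $\xi$ are independent, with mean zero, variance one and fourth moments at most $\kappa$, where $\kappa\ge3$.

Both $h$ and $X$ are arbitrary. Proposition 3 below covers a fully deterministic $Z$.

The pattern must also contain cycles, since on a forest the effects $\mu$ and $\nu$ fit any data exactly. We assume $N\ge4n$ and set
$$
k=\left\lceil\frac{\log n}{\log\lfloor N/(2n)\rfloor}\right\rceil .
$$
Always $k\le\lceil\log_2n\rceil$. If $N\ge n^{1+\theta}$, then $k\le\lceil3/\theta\rceil$, because $\lfloor x/2\rfloor\ge x^{1/3}$ for $x\ge4$.

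**Theorem 2.** *Fix $\alpha,\eta\in(0,1)$. Suppose that Assumptions 1 and 2 hold, $\mathbb E(\varepsilon_e^2\mid Z)\le\sigma^2$ and $N\ge4n$. Construct the blocks by Algorithm 1 with $q\ge\max\{2p+2,\,256\kappa\}$. There is $C=C(\alpha,\eta)$ such that $\mathcal I_\alpha\subseteq[b-\delta,b+\delta]$ with probability at least $1-4\eta$, where*

*(a) $\delta=C\sigma k^2q/\sqrt N$, if $N\ge C(k^3q\Delta+k^4q^3)$;*

*(b) $\delta=C\sigma k/\sqrt N$, if $N\ge Ck^4q\Delta^2$.*

In particular, LRPT rejects $H_0$ with probability at least $1-4\eta$ when $|b|>\delta$. The theorem covers every exchangeable error law with finite variance, additive or not. Inserting $\Delta\le n$ and the bounds on $k$ gives the main consequence.

**Corollary 1.** *In Theorem 2, fix $p$, $q$ and $\theta>0$. Uniformly over patterns with $N\ge n^{1+\theta}$ and $N$ sufficiently large, $\delta=O(\sigma N^{-1/2})$. For a suitable constant $C'$, uniformly over patterns with $N\ge C'n\log^3n$, $\delta=O(\sigma N^{-1/2}\log^2n)$.*

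The cell sizes are unrestricted. If $Z$ varies only between cells, the results apply after retaining one observation from each non-empty cell.

### 5.1 An algorithm for construction of blocks

We need many cycles that can be reflected without disturbing one another. Shortest cycles have this property automatically.

**Lemma 2.** *Let $\gamma$ and $\gamma'$ be edge-disjoint cycles of length $2\ell$ in a graph with no shorter cycle. If two distinct clusters lie on both $\gamma$ and $\gamma'$, then they are opposite on both.*

This suggests removing cycles in order of length and keeping those from a single stage.

> **Algorithm 1: Block construction.** Input: the pattern and $q$.
>
> 1. For $t=1,\dots,k$, remove cycles of length $2t$ from the graph one at a time, until none remains.
> 2. Let $\Gamma$ be the largest family of cycles removed in a single stage, and let $2\ell$ be their length.
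> 3. If $\ell=1$, divide $\Gamma$ into $L=\lfloor|\Gamma|/(2q)\rfloor$ blocks and return them with $R=L$.
> 4. Otherwise, call two cycles of $\Gamma$ adjacent if they share a cluster. Take the largest $a\in\{1,2\}$ with $|\Gamma|\ge4q(\ell\Delta)^a$. If there is none, return $\phi\equiv1$.
> 5. While at least $|\Gamma|/2$ cycles are unused, greedily form a block from $2q$ unused cycles at pairwise distance greater than $a$ in this adjacency graph.
> 6. Return the $L$ blocks, with $R=8\ell^2q^2L$ if $a=1$ and $R=L$ if $a=2$.

Step 1 needs at most one breadth-first search per edge and stage. The whole algorithm runs in polynomial time.

**Proposition 2.** *Suppose $N\ge\max\{4n,\,16k^3q\Delta\}$. Then Algorithm 1 returns $L\ge N/(16k^2q)$ blocks. If also $N\ge16k^4q\Delta^2$, then $R=L$. Whenever the algorithm returns blocks, at most $R$ ordered pairs of them fail to be strongly separated.*

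### 5.2 Proof sketch of Theorem 2

For about half of the blocks or more, the two estimates $\hat b_{j1}$ and $\hat b_{j2}$ bracket $b$. For such a block, $\psi$ is in its linear range at $b_0=b$, with slope $1/(2|B_j|)$.

Typically $|B_j|\lesssim\sigma/\sqrt q$. Hence $S$ falls at a rate of order $L\sqrt q/\sigma$ near $b$, while $|S(b)|$ is of order at most $\sqrt R$. The following result formalises this for any fixed design and any family of blocks.

Call a block *$v$-regular* if it is not discarded and $2\ell\|w_{js}\|^2\le v$ for $s=1,2$. Let $R^*$ bound the number of ordered pairs that are not strongly separated, and put $\lambda=\alpha^{-1/2}+\eta^{-1/2}$.

**Proposition 3.** *Fix the design and let Assumption 1 hold. Suppose that at least $7L/8$ blocks are $v$-regular, and that $L^2\ge\max\{256\lambda^2R,\;16R^*/\eta\}$. Define $\tau>0$ in either of the following ways:*

*(i) $\tau=4\sigma\sqrt{v/\eta}$, where $\mathbb E\varepsilon_e^2\le\sigma^2$;*

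*(ii) $\tau=s\sqrt{2\ell qv}$, where $\mathbb P(|\varepsilon_e|>s)\le\eta/(32\ell q)$.*

*Then, with probability at least $1-3\eta$, every point of $\mathcal I_\alpha$ is within $16\lambda\tau\sqrt R/L$ of $b$.*

Under Assumption 2 we may take $v=4/q$. Proposition 2 then yields Theorem 2.

## 6 Statistical power under broader classes of errors and designs

We first remove the moment condition.

**Theorem 3.** *In Theorem 2, replace the variance bound by $\mathbb P(|\varepsilon_e|>s\mid Z)\le\eta/(32kq)$ for some $s>0$. Then its conclusions hold with $s\sqrt{kq}$ in place of $\sigma$.*

For fixed $p$ and $N\ge n^{1+\theta}$, the rate $N^{-1/2}$ therefore holds for any fixed marginal error law, including the Cauchy law.

Next we let $p$ grow. Theorem 2(b) pays no price for the covariates, but it requires a sparse pattern. Dense patterns admit a different construction. Greedily remove fully observed $2\times4q$ subarrays, and pair the columns of each one to form a block of $2q$ cycles of length four.

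**Theorem 4.** *Suppose that each cell has at most one observation, and that the assumptions of Theorem 2 on the errors, $Z$ and $q$ hold. For the blocks just described, $R=L$ is a valid bound in (3). There is $C=C(\alpha,\eta)$ such that, if $N\ge C(q^2n+\sqrt q\,n^{3/2})$, then with probability at least $1-4\eta$ every point of $\mathcal I_\alpha$ is within $C\sigma/\sqrt N$ of $b$.*

**Corollary 2.** *In the setting of Theorem 4, suppose instead that $N\ge4n$ and $\Delta\le\Lambda N/n$. There are constants $c,C,n_0>0$, depending only on $\alpha,\eta,\Lambda$, with the following property. If $n\ge n_0$ and $q\le cn^{1/3}$, then one of the two constructions, selected from the pattern and $q$ alone, gives $\delta=C\sigma k/\sqrt N$ with probability at least $1-4\eta$.*

The results also apply to a single undirected network with jointly exchangeable errors and additive node effects. Split the nodes into two sets so that at least half of the observed edges cross the split, and keep those edges. Every relabelling of them extends to a permutation of the nodes, so Assumption 1 holds.

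## 7 Minimax rate optimality

The lower bound already holds for independent Gaussian errors, which satisfy Assumption 1.

**Theorem 5.** *Let $\alpha<1/2$, let Assumption 2 hold with $h=0$, and let the errors be i.i.d. $\mathcal N(0,\sigma^2)$, independent of $Z$. Let $F$ be a non-empty set of observations determined by the pattern. Suppose that an interval $\mathcal I$ depends on $Y$ only through $(Y_e)_{e\in F}$, and has coverage at least $1-\alpha$ given the design, for all $b$. Then*
$$
\mathbb P\left(\operatorname{length}(\mathcal I)\ge\frac{(1-2\alpha)\sigma}{\sqrt{|F|}}\right)\ge\frac{1-2\alpha}{2}.
$$

Taking $F$ to be the whole sample shows that the first rate in Corollary 1 is optimal for every pattern it covers.

Taking $F$ as in Proposition 1(a) bounds every procedure that selects disjoint complete blocks from the pattern. For random square patterns, fixed $p$ and $0<t<1$, the comparison is as follows.

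| Observation probability | Disjoint complete blocks, at best | LRPT and the minimax rate |
|---|---|---|
| constant $\rho\in(0,1)$ | $(n\log n)^{-1/2}$ | $n^{-1}$ |
| $\rho=n^{-t}$ | $n^{-1/2}$ | $n^{-1+t/2}$ |

## 8 Discussion

Under two-way exchangeability, finite-sample validity costs nothing in rate on any pattern with $N\ge n^{1+\theta}$, provided $p$ is fixed. The observed sample need not have any global symmetry.

Several questions remain open.

- When $N=n^{1+o(1)}$, our upper and lower bounds differ by a power of $k$, and we do not know whether this factor is necessary.
- The dependence on $p$ in Theorem 2(a) is probably not sharp.
- The calibration uses Chebyshev's inequality, so LRPT is conservative. We claim optimal rates only. Our constants are large, and we have not assessed the method numerically.
- Assumption 1 excludes error distributions that vary with the covariates.
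- The reflection argument has no immediate analogue for three or more clustering dimensions.

## Supplement: proofs

### A1 Proof of Proposition 1

(a) Put $s=\lceil3\log n/\log(1/\rho)\rceil$. The probability that a complete $s\times s$ block exists is at most
$$n^{2s}\rho^{s^2}\le n^{-s}\le1/n.$$
If none exists, every complete block has a side shorter than $s$. Its number of cells is then at most $s$ times its number of clusters. Summing over blocks with disjoint clusters proves the claim.

(b) Fix a permutation $g$ of the rows and columns. The pairs $(x,g(x))$, over cells $x$ with $g(x)\ne x$, are the edges of disjoint directed cycles. They can therefore be split into three classes, each consisting of disjoint pairs.

In each class, the number of pairs with both cells observed is binomial with mean at most $n_1n_2\rho^2$. Put $t=\max\{6n_1n_2\rho^2,\,3n\log n\}$. By Chernoff's bound, this number reaches $t$ with probability at most $2^{-t}$. There are at most $n^n$ choices of $g$, so the total failure probability is at most $3n^n2^{-3n\log n}\le3/n$. Outside this event, every $g$ has at most $3t$ such pairs. ∎

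### A2 Proof of finite-sample validity statements

**Proof of Lemma 1.** Let $\{v_s,v_{s+\ell}\}$ contain all clusters of $\gamma$ that meet $F$. Define $\varphi(e_{s+t})=e_{s+1-t}$ for all $t$, and let $\varphi$ be the identity on $F$.

On $\gamma$, this is the automorphism that acts on clusters by $v_{s+t}\mapsto v_{s-t}$. Since $s+t$ and $s-t$ have the same parity, it sends rows to rows and columns to columns. It fixes $v_s$ and $v_{s+\ell}$, which are the only clusters that $\gamma$ can share with $F$. Hence $\varphi$ is a relabelling.

Finally, $s+t$ and $s+1-t$ have opposite parity, so $\partial_\gamma$ changes sign. ∎

**Proof of Theorem 1.** Cycle sums remove $\mu$ and $\nu$. Also $w_{js}^\top\tilde X=0$ and $w_{js}^\top\tilde Z=1$. Therefore, for a block that is not discarded,
$$
U_{js}:=\hat b_{js}-b=w_{js}^\top\tilde\varepsilon,\qquad A_j(b)=\frac{U_{j1}+U_{j2}}2,\qquad B_j=\frac{U_{j1}-U_{j2}}2,
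$$
where $\tilde\varepsilon$ contains the cycle sums of $\varepsilon$ in that half.

Let $\psi_j$ be the $j$th term of $S(b)$. Since $\psi(-x,-y)=-\psi(x,y)$, it is an odd function of the cycle sums of $\varepsilon$ in block $j$, and $|\psi_j|\le1$.

If $(j,j')$ is separated, Assumption 1 gives $(\psi_j,\psi_{j'})\overset d=(-\psi_j,\psi_{j'})$, so $\mathbb E\psi_j\psi_{j'}=0$. Every other pair contributes at most one. Hence
$$
\mathbb E S(b)^2\le R,\tag{4}
$$
and Markov's inequality gives $\mathbb P(S(b)^2\ge R/\alpha)\le\alpha$. ∎

### A3 Theoretical analysis of the algorithm

**Proof of Lemma 2.** Let the shorter arcs between the two clusters on $\gamma$ and $\gamma'$ have lengths $t,t'\le\ell$. They are edge-disjoint paths with the same ends, so their union contains a cycle of length at most $t+t'$. Thus $t+t'\ge2\ell$, which forces $t=t'=\ell$. ∎

**Proof of Proposition 2.**

*Step 1: the size of $\Gamma$.* Put $d=\lfloor N/(2n)\rfloor\ge2$. Suppose that at least $N/2$ edges remain after stage $k$. Repeatedly delete vertices of degree at most $d$. This cannot delete all the edges, since $d(n-1)<N/2$. So some subgraph has minimum degree at least $d+1$.

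This subgraph has no cycle of length at most $2k$. The non-backtracking walks of length $k$ from a fixed vertex therefore have distinct endpoints. There are more than $d^k\ge n$ such walks, a contradiction.

Hence the removed cycles contain more than $N/2$ edges. Each has length at most $2k$ and there are $k$ stages, so
$$
|\Gamma|\ge N/(4k^2).
$$
At the start of stage $\ell$ the graph had no cycle shorter than $2\ell$. Lemma 2 therefore applies to any two members of $\Gamma$.

*Step 2: the case $\ell=1$.* The two clusters of a cycle of length two are opposite, so such a cycle is free of any set. All pairs of distinct blocks are thus strongly separated. Since $|\Gamma|\ge2q$, we have $L\ge|\Gamma|/(4q)$.

*Step 3: the number of blocks when $\ell\ge2$.* After stage 1, each cell contains at most one edge. Each cluster thus lies on at most $\Delta/2$ members of $\Gamma$. Counting the cycle itself, at most $(\ell\Delta)^a$ members are within distance $a$ of a given one.

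An unfinished block therefore excludes fewer than $2q(\ell\Delta)^a\le|\Gamma|/2$ cycles, including its own. So it can always be completed. Its cycles share no cluster, and hence it is a block.

When the algorithm stops, more than $|\Gamma|/2$ cycles have been used. This gives $L\ge|\Gamma|/(4q)\ge N/(16k^2q)$. By Step 1, the condition $N\ge16k^3q\Delta$ ensures that $a=1$ is available, and $N\ge16k^4q\Delta^2$ ensures that $a=2$ is.

*Step 4: separation when $\ell\ge2$.* Take $j\ne j'$ and a cycle $\gamma$ in block $j$. It meets no other cycle of its own block. It therefore fails to be free only if two non-opposite clusters of $\gamma$ both belong to block $j'$.

If $a=2$, then $\gamma$ meets at most one cycle of block $j'$. Lemma 2 rules out failure, so all pairs of distinct blocks are strongly separated.

If $a=1$, note that block $j'$ has $4\ell q$ clusters. By Lemma 2, any two clusters are non-opposite members of at most one cycle in $\Gamma$. Including $j=j'$, at most
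$$1+\binom{4\ell q}{2}\le8\ell^2q^2$$
indices $j$ fail for each $j'$. ∎

### A4 Proof of power results

**Proof of Proposition 3.**

*Step 1: most $B_j$ are small.* We claim that every $v$-regular block satisfies
$$
\mathbb P(|B_j|>\tau)\le\eta/8.\tag{5}
$$

Consider case (i) with $\ell\ge2$. By Assumption 1, $\mathbb E\varepsilon_e\varepsilon_f$ takes at most four values on a cycle:

- $\omega_0$ when $e=f$;
- $\omega_r$ when $e\ne f$ share a row;
- $\omega_c$ when $e\ne f$ share a column;
- $\omega$ otherwise.

In the expansion of $\partial_\gamma(\varepsilon)^2$, the signs of the first three types sum to $2\ell$, $-2\ell$ and $-2\ell$. All the signs together sum to zero, so those of the last type sum to $2\ell$. Thus
$$
\mathbb E\,\partial_\gamma(\varepsilon)^2=2\ell(\omega_0-\omega_r-\omega_c+\omega)\le8\ell\sigma^2 .
$$
The same upper bound is immediate for $\ell=1$.

By Lemma 1, distinct cycle sums within a block are uncorrelated and have mean zero. Therefore
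$$
\mathbb EB_j^2\le\tfrac14\big(\|w_{j1}\|^2+\|w_{j2}\|^2\big)\,8\ell\sigma^2\le2v\sigma^2,
$$
which gives (5).

In case (ii), all $4\ell q$ errors in the block are at most $s$ in absolute value, except with probability $\eta/8$. On that event, for $i=1,2$,
$$|U_{ji}|\le2\ell s\sqrt q\,\|w_{ji}\|\le\tau.$$
So (5) holds again.

By Markov's inequality, with probability at least $1-\eta$, at most $L/8$ regular blocks have $|B_j|>\tau$.

*Step 2: many blocks bracket $b$.* Let $D=\sum_j\operatorname{sign}(U_{j1}U_{j2})$, where discarded blocks contribute zero. If $(j,j')$ is strongly separated, we can reflect only the first half of block $j$. This reverses the $j$th term and preserves the $j'$th. Hence $\mathbb ED^2\le R^*$, and
$$\mathbb P(D>L/4)\le16R^*/L^2\le\eta.$$

Since $\mathbf 1\{x>0\}\le(1+\operatorname{sign}x)/2$, on the event $D\le L/4$ at most $5L/8$ blocks have $U_{j1}U_{j2}>0$. Moreover, $U_{j1}U_{j2}\le0$ is equivalent to $|A_j(b)|\le|B_j|$.

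*Step 3: conclusion.* By (4), $|S(b)|\le\sqrt{R/\eta}$ with probability at least $1-\eta$. We work on the intersection of the three events, which has probability at least $1-3\eta$. On it, at least $7L/8-L/8-5L/8=L/8$ blocks satisfy
$$
|A_j(b)|\le|B_j|\le\tau .
$$

For such a block and $0<\delta\le\tau$,
$$
\psi(A_j(b),B_j)-\psi(A_j(b)-\delta,B_j)\ge\frac{\delta}{2\tau}.
$$
Indeed, if $B_j\neq0$, then $A_j(b)/(2|B_j|)\in[-\frac12,\frac12]$, so the difference is at least $\min\{\delta/(2|B_j|),\frac12\}$. If $B_j=0$, then $A_j(b)=0$ and the difference equals one. For all other blocks the difference is non-negative.

Take $\delta=16\lambda\tau\sqrt R/L$, which is at most $\tau$ by hypothesis. Then
$$
S(b+\delta)\le\sqrt{R/\eta}-\frac{L\delta}{16\tau}=-\sqrt{R/\alpha}.
$$
The same argument gives $S(b-\delta)\ge\sqrt{R/\alpha}$. Since $S$ is monotone, $\mathcal I_\alpha\subseteq[b-\delta,b+\delta]$. ∎

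**Lemma 3.** *Let Assumption 2 hold, let $q\ge\max\{2p+2,256\kappa\}$, and let the blocks depend only on the pattern. Then at least $7L/8$ blocks are $(4/q)$-regular, with probability at least $1-16/L$.*

**Proof.** Fix a half. Let $M'$ be the projection onto the orthogonal complement of the cycle sums of $X$ and $h$. Its rank $m$ is at least $q-p-1\ge q/2$.

The variables $g_\gamma=\partial_\gamma(\xi)/\sqrt{2\ell}$ are independent, with mean zero, variance one and fourth moments at most $\kappa$. The range of $M'$ lies in that of $M$, so
$$\|M\tilde Z\|^2\ge2\ell\,g^\top M'g.$$
The quadratic form has mean $m$, and its variance is
$$
\sum_\gamma (M'_{\gamma\gamma})^2(\mathbb Eg_\gamma^4-1)+2\sum_{\gamma\ne\gamma'}(M'_{\gamma\gamma'})^2\le\kappa m .
$$
It is therefore at least $m/2$, except with probability $4\kappa/m\le1/32$. In that case $2\ell\|w_{js}\|^2\le2/m\le4/q$.

So each block fails to be regular with probability at most $1/16$. These failures are independent, because the blocks are edge-disjoint. By Chebyshev's inequality, more than $L/8$ blocks fail with probability at most $16/L$. ∎

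**Proof of Theorems 2 and 3.** Proposition 2 gives $L\ge N/(16k^2q)$ and allows us to take $R^*=R$. It also gives $R\le8k^2q^2L$ in part (a), and $R=L$ in part (b). Hence
$$
\frac{R}{L^2}\le\frac{128k^4q^3}{N}\quad\text{in (a)},\qquad \frac R{L^2}\le\frac{16k^2q}{N}\quad\text{in (b)}.
$$
For large enough $C$, this implies $L^2\ge256\lambda^2R$. It follows that $L^2\ge16R^*/\eta$ and, since $R\ge L$, that $16/L\le\eta$.

We apply Lemma 3, and then Proposition 3 conditionally on $Z$ with $v=4/q$. In case (i), $\tau=8\sigma/\sqrt{q\eta}$. The half-width $16\lambda\tau\sqrt R/L$ is then at most $C\sigma k^2q/\sqrt N$ in (a) and $C\sigma k/\sqrt N$ in (b). This proves Theorem 2.

In case (ii), $\tau=s\sqrt{8\ell}\le\sqrt8\,(s\sqrt{kq})/\sqrt q$, which proves Theorem 3. ∎

**Proof of Theorem 4.** The cycles within one subarray share only its two rows. These are opposite on each cycle, so the subarray is a block.

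*Separation.* If two blocks share no column, each cycle of the first meets the other cycles only in its rows. The pair is then strongly separated.

If two distinct blocks share a column, they share no row, since they have no common cell. Exchanging the two rows of the first block is then a relabelling that fixes the second block and reverses all cycle sums of the first. So all pairs of distinct blocks are separated, and $R=L$ is valid.

Each block has $4q$ columns, and each column belongs to at most $n/2$ blocks. We may thus take $R^*=2qnL$.

*The number of blocks.* Suppose that $N'$ cells remain after the greedy removal, with $d_i$ of them in column $i$. Any two rows now have fewer than $4q$ common columns, so $\sum_id_i(d_i-1)\le4qn^2$. By the Cauchy–Schwarz inequality, $N'^2/n-N'\le4qn^2$. Hence
$$N'\le n+2\sqrt q\,n^{3/2}\le N/2.$$
Each block has $8q$ cells, so $L\ge N/(16q)$.

For large enough $C$, the condition $N\ge Cq^2n$ gives $L\ge\max\{256\lambda^2,\,32qn/\eta\}$. Lemma 3 and Proposition 3 now apply. They give a half-width of at most $C\sigma/\sqrt{qL}\le4C\sigma/\sqrt N$. ∎

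**Proof of Corollary 2.** If the condition on $N$ in Theorem 4 holds, we use that theorem. Otherwise, taking $c\le1$, we have $N\le2C\sqrt c\,n^{5/3}$. Since $\Delta\le\Lambda N/n$, Theorem 2(b) applies provided that
$$C\Lambda^2k^4qN\le n^2.$$

If $N\le n^{3/2}$, the left side is $O(n^{11/6}\log^4n)$, so the inequality holds for $n\ge n_0$. If $N>n^{3/2}$, then $k\le6$, and the left side is at most a constant times $c^{3/2}n^2$. The inequality then holds for small enough $c$. ∎

### A5 Proof of Theorem 5

Condition on $Z$, and let $Z_F$ be its restriction to $F$. Compare the laws of $(Y_e)_{e\in F}$ under $b$ and under $b+\delta$, with all other parameters equal. By Pinsker's inequality, their total variation distance is at most $\delta\|Z_F\|/(2\sigma)$.

Coverage at both values gives
$$
\mathbb P_b\big(b\in\mathcal I,\ b+\delta\in\mathcal I\mid Z\big)\ge1-2\alpha-\frac{\delta\|Z_F\|}{2\sigma}.
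$$
Now average over $Z$, use $\mathbb E\|Z_F\|\le\sqrt{|F|}$, and take $\delta=(1-2\alpha)\sigma/\sqrt{|F|}$. ∎
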